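\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}

\title{Arthur's question for unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\begin{center}{\bf Abstract}\end{center}
Let $X$ be a compact Shimura variety attached to a unitary group over a totally real field $F\neq\Q$. The signature and the inner form are arbitrary. Arthur asked whether the cohomology of $X$ below the middle degree comes from the middle cohomology of smaller Shimura varieties. Bergeron showed that restriction to Shimura subvarieties can prove this only in low degrees.

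We answer the question for the Galois representations in $\ell$-adic cohomology, in every degree. If local systems are allowed, the answer is positive: each constituent of $H^k(X)$, $k<\dim X$, occurs up to twist in the primitive middle cohomology of a product of unitary Shimura varieties of dimension $k$. With constant coefficients the answer is in general negative. For quotients of the $n$-ball it is positive for all arithmetic types if and only if $n\notin\{7,11,15,\dots\}$. It is negative for $U(7,3)$, even for a Hermitian form over a field.

The proofs rest on the stable trace formula of Kisin, Shin and Zhu and on Mok's classification. These reduce the problem to an inequality for Young diagrams and to the study of one sign.
\end{footnotesize}

\subsection*{Introduction}

\subsubsection*{Unitary Shimura varieties}

Let $F\neq\Q$ be a totally real field and $E$ a totally imaginary quadratic extension. Let $U$ be an anisotropic inner form of the quasi-split unitary group in $N$ variables for $E/F$. It is the unitary group of a Hermitian form over a division algebra with centre $E$. Above each real place $\tau$ of $F$ choose an embedding of $E$, again written $\tau$, and let $(p_\tau,q_\tau)$ be the signature there. Suppose that
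$$D=\sum_\tau p_\tau q_\tau>0 .$$
The cocharacter $\mu$ with $-\mu_\tau=(1^{q_\tau},0^{p_\tau})$ defines a Shimura datum of abelian type on $\mathrm{Res}_{F/\Q}U$. At each neat level we get a smooth projective variety $X$ of dimension $D$ over a number field. In this text a {\it unitary Shimura variety} is such an $X$. It is a {\it ball quotient} if $U$ is $U(n,1)$ at one real place and compact at the others. In a product of unitary Shimura varieties the fields may vary with the factor, and the empty product is a point.

Fix a prime $\ell$ and an isomorphism $\mathbb C\cong\Ql$. An irreducible algebraic representation $\xi$ of $\mathrm{Res}_{F/\Q}U$ gives a local system on $X$. We write $H^k(X,\xi)$ for its geometric \'etale cohomology, and $H^k(X)$ if $\xi$ is trivial. Primitive parts are taken with respect to the canonical class. We regard $X$ as a variety over $\overline\Q\subset\mathbb C$, so we identify two Galois representations that agree on an open subgroup of $\mathrm{Gal}(\overline\Q/\Q)$. A {\it constituent} is a Jordan--H\"older factor for all small enough open subgroups, and we then say that it {\it occurs}. A {\it twist} is a tensor product with a character.

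\paragraph*{A question of Arthur}

By the Lefschetz hyperplane theorem, the cohomology of $X$ in degree $k<D$ embeds in the middle cohomology of a variety of dimension $k$. At the end of \cite{A}, Arthur asks whether one can remain among Shimura varieties. Can the pieces of $H^k_{\prim}$ be found in the primitive middle cohomology of Shimura varieties of smaller dimension? The natural candidates come from endoscopic groups, which in our case are products of unitary groups.

The question has two forms. One may allow local systems on the smaller varieties. One may also keep constant coefficients on both sides, as in Bergeron's formulation \cite{B}.

\subsubsection*{Restriction to a Shimura subvariety}

The known answers use restriction to the Hecke translates of a Shimura subvariety. After work of Oda, of Harris and Li, and of Clozel and Venkataramana \cite{CV}, Venkataramana \cite{V} settled in this way the case of ball quotients defined by a Hermitian form over $E$. For such forms of signature $(p,q)$, Bergeron \cite[Th\'eor\`eme 4]{B} treated the degrees $k<p+q-1$ if $p\neq q$, and $k<3p-2$ if $p=q$. He also showed that the method stops there: in the next degree there are classes that vanish on every proper Shimura subvariety \cite[\S1.4]{B}. The middle degree is $pq$, so most degrees remained open. So did the groups defined by division algebras, which have few Shimura subvarieties. Referring to \cite{Cl93}, Bergeron asks in particular whether the answer is positive for all arithmetic forms of $U(n,1)$.

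Later work extended the Lefschetz properties to other pairs of groups \cite{B2} and described low-degree classes by theta series \cite{BMM}. Johansson and Thorne \cite{JT} study a related problem, that of deciding which Galois representations occur in any Shimura variety at all.

\subsubsection*{Statements of the main results}

With local systems the answer is always positive.

\begin{thm}\label{A}
Let $X$ be a unitary Shimura variety of dimension $D$, let $k<D$, and let $R$ be a constituent of $H^k(X,\xi)$. There are a product $Y$ of unitary Shimura varieties, of dimension $k$, and a coefficient system $\xi'$ on $Y$ such that a twist of $R$ occurs in $H^k_{\prim}(Y,\xi')$.
\end{thm}

With constant coefficients, the answer for $U(n,1)$ depends on $n$ modulo $4$.

\begin{thm}\label{B}
Let $n\geq2$.
\begin{enumerate}
\item Suppose $n\not\equiv3\pmod4$, or $n=3$. Let $X$ be any ball quotient of dimension $n$, and let $1\le k<n$. Every constituent of $H^k_{\prim}(X)$ occurs in $H^k_{\prim}(Y)$ for some ball quotient $Y$ of dimension $k$.
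\item Suppose $n\equiv3\pmod 4$ and $n\geq7$. There are a ball quotient $X$ of dimension $n$, attached to a division algebra of degree $n+1$, and a constituent $R$ of $H^{n-1}_{\prim}(X)$ with the following property. If $Y$ is a product of unitary Shimura varieties and $\dim Y<n$, no twist of $R$ occurs in $H^*(Y)$.
\end{enumerate}
\end{thm}

In higher rank there is a second obstruction, unrelated to division algebras.

\begin{thm}\label{C}
There are a Shimura variety $X$ of dimension $21$, attached to a Hermitian form over $\Q(\zeta_{12})$ of signatures $(7,3)$ and $(10,0)$, and a constituent $R$ of $H^{20}_{\prim}(X)$ with the following property. If $Y$ is a product of unitary Shimura varieties and $\dim Y<21$, no twist of $R$ occurs in $H^*(Y)$.
\end{thm}

We start from the description of the cohomology conjectured by Kottwitz \cite{K}, special cases of which are in \cite{Sh,SS}. We deduce the form that we need from \cite{KSZ} and \cite{Mok}, following Kottwitz's argument. The results of \cite{Mok} are unconditional by the preprints \cite{AGIKMS,HD}. A Galois representation may be absent from the cohomology because of a sign. The device of adding a character to the parameter in order to change this sign is due to Blasius and Rogawski \cite{BR} and to Shin \cite{Sh}. Our contribution is the comparison of these signs, and of dimensions, between different Shimura varieties.

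These results have limits. We compare Galois representations, and we construct neither algebraic correspondences nor isomorphisms of rational Hodge structures. The negative statements concern unitary $Y$ as defined above. The field $F=\Q$ and the groups $GSp$ and $O^*$ are not treated.

\subsubsection*{Plan of the article}

The first part describes the cohomology. Its outcome is a necessary condition (Lemma \ref{sign}) and a sufficient condition (Lemma \ref{occur}) for a piece to occur. The second part proves Theorem \ref{A}. The third proves Theorems \ref{B} and \ref{C}.

\section{Decomposition of the cohomology}

Split and non-split places are always finite places of $F$, and the terms refer to $E/F$.

\subsection{Parameters}

\subsubsection*{Inner forms}

We realize $U$ as an extended pure inner twist \cite[\S0.3]{KMSW}. This attaches an invariant $a_v$ to each finite place, with $a_v=0$ for almost all $v$. It lies in $\Z/2$ if $v$ is non-split. It lies in $\Z$ if $v$ is split, and then $U(F_v)$ is the unit group of the central simple algebra of degree $N$ and invariant $a_v/N$. Signatures and invariants may be prescribed freely, subject to
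\begin{equation}\label{prod}
\sum_\tau\bigl(q_\tau+\lfloor N/2\rfloor\bigr)+\sum_va_v\equiv0\pmod2 .
\end{equation}
Together with a Whittaker datum, this structure normalizes the local transfer factors. Their product is the canonical adelic factor \cite{KT}.

\subsubsection*{Parameters and Galois representations}

Call $\Pi$ {\it regular} of rank $m$ if it is a conjugate self-dual cuspidal representation of $GL_m(\A_E)$ whose parameter at each $\tau$ is $\bigoplus_w(z/\bar z)^w$, with $m$ distinct {\it exponents} $w$. We require all the exponents to lie in one class of $\frac12\Z/\Z$. A twist by a conjugate self-dual character changes this class at will. A regular $\Pi$ is tempered at every place. Its algebraic twists have pure, de Rham Galois representations, compatible with the local correspondence at all places prime to $\ell$, monodromy included \cite{Sh,CH,Car}.

Regular representations exist with any given exponents. In rank one, their component at a given non-split place can be made to avoid any finite set of characters. In rank $m\geq2$, limit multiplicities \cite{Cl86,Sh2} and base change allow us to impose the following conditions, each up to a character twist:
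\begin{itemize}
\item $\Pi$ is Steinberg at finitely many given places, one of which is split;
\item $\Pi$ is a given supercuspidal representation at finitely many other split places;
\item $\Pi$ is unramified at all remaining places unramified in $E$, apart from two auxiliary split places of our choice.
\end{itemize}

A {\it parameter} of rank $N$ is a formal sum of {\it blocks}
$$\psi=\Pi_1[d_1]\boxplus\dots\boxplus\Pi_t[d_t],$$
where $\Pi_i$ is regular of rank $n_i$, $[d]$ is the $d$-dimensional representation of $SL_2$, and the numbers $N_i=n_id_i$ have sum $N$. We require that, at each $\tau$, the $N$ numbers
\begin{equation}\label{inf}
w+\tfrac{d_i+1}2-a\qquad(w\text{ an exponent of }\Pi_i,\ 1\le a\le d_i)
\end{equation}
be distinct elements of $\frac{N-1}2+\Z$. They form the infinitesimal character of $\xi^\vee$ for a unique $\xi$, the {\it weight} of $\psi$. Number them $1,\dots,N$ in decreasing order, and call these indices {\it positions}. Each exponent of $\Pi_i$ gives an {\it interval} $x$ of $d_x=d_i$ consecutive positions. We write $b_x$ for the first position of $x$.

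Let $\rho_i$ be the semisimple Galois representation attached to $\Pi_i|\det|^{(d_i-N)/2}$. It is pure of weight $N-d_i$. Let $\rho_i^\tau$ be its transport to $\mathrm{Gal}(\overline\Q/\tau E)$, and put
$$W_\tau=\bigoplus_i\bigoplus_{a=0}^{d_i-1}\rho_i^\tau(-a),\qquad
V_\psi=\bigotimes_\tau\bigl({\textstyle\bigwedge^{q_\tau}}W_\tau\bigr)\bigl(\tfrac{q_\tau(q_\tau-1)}2\bigr).$$
Let $V_\psi^k$ be the part of weight $k$. It is the part on which the diagonal torus of $SL_2$ has weight $k-D$.

The group $S_\psi=\{\pm1\}^t$ acts on $W_\tau$, by the scalar $s(i)$ on the $i$-th block, and hence on $V_\psi$. Let $s_i$ be the element equal to $-1$ on the $i$-th block only. Arthur's sign character is given by
\begin{equation}\label{eps}
\varepsilon_\psi(s_i)=\prod_{j:\ d_j\not\equiv d_i\ (2)}\varepsilon(\tfrac12,\Pi_i\times\Pi_j^\vee)^{\min(d_i,d_j)} .
\end{equation}

\subsubsection*{Local distributions}

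An element $s\in S_\psi$ defines an endoscopic group $H=U(N^+)\times U(N^-)$ and a parameter $\psi_H$ of $H$. For $f_v\in C_c^\infty(U(F_v))$, let $f_v(\psi,s)$ be the value of Mok's stable character of $\psi_{H,v}$ on the transfer of $f_v$. For $f=\bigotimes_vf_v$ on the finite adeles, put $f(\psi,s)=\prod_vf_v(\psi,s)$.

For $v$ non-split, let $A_v$ be the component group of the centralizer of $\psi_v$. Say that $\Pi_i$ is {\it hyperbolic at $v$} if its local parameter has the form $\sigma\oplus\sigma^{c\vee}$, where $c$ is the conjugation of $E/F$. This holds exactly when $s_i$ has trivial image in $A_v$. Say that $\Pi_i$ is {\it hyperbolic} if it is so at every non-split place. Its rank is then even.

For $v$ split, say that $\psi$ is {\it compatible} with $a_v$ if $f_v(\psi,1)\neq0$ for some $f_v$.

\begin{lem}\label{local}
Let $v$ be a finite place.
\begin{enumerate}
\item If $a_v=0$, then $f_v(\psi,1)\neq0$ for some $f_v$.
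\item If $v$ is non-split and $\Pi_i$ is hyperbolic at $v$, then $f_v(\psi,ss_i)=f_v(\psi,s)$.
\item Suppose that $v$ is non-split, that $\psi_v$ is trivial on one of its two factors $SL_2$, and that $-1$ is non-trivial in $A_v$. For either value of $a_v$ there is an $f_v$ with $f_v(\psi,1)\neq0$, and with $f_v(\psi,s)=0$ whenever the image of $s$ in $A_v$ is not $\pm1$.
\item Suppose that $v$ is split, and let $r$ be the denominator of $a_v/N$. If $\psi$ is not compatible with $a_v$, all the $f_v(\psi,s)$ vanish. If it is, then $r$ divides $d_i\dim\sigma$ for each irreducible summand $\sigma$ of the parameter of $\Pi_{i,v}$, and
$$f_v(\psi,s)=f_v(\psi,1)\prod_is(i)^{a_vN_i/N}.$$
Conversely, this divisibility implies compatibility if all $d_i=1$, or if all the $\Pi_{i,v}$ are supercuspidal.
\end{enumerate}
\end{lem}
\pf The first assertion says that the stable character is non-zero. In the second, $\psi_v$ factors through the Levi subgroup $GL_{N_i/2}(E_v)\times U(N-N_i)$. By parabolic descent, both sides are the same endoscopic character of the constant term of $f_v$. Both vanish if this Levi subgroup does not transfer to $U_v$.

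For the third, suppose first that $\psi_v$ is tempered. By \cite[Theorem 1.6.1]{KMSW},
$$f_v(\psi,s)=\pm\sum_\eta\eta(s)\tr\pi_\eta(f_v).$$
Here $\eta$ runs over the characters of $A_v$ with $\eta(-1)=(-1)^{a_v}$, and the $\pi_\eta$ are distinct irreducible representations. So the distributions attached to the classes of $A_v/\{\pm1\}$ are linearly independent, which is what we need. Aubert duality exchanges the two factors $SL_2$ and commutes with transfer up to sign \cite{Hi,AGIKMS}. This gives the other case.

At a split place, $H_v$ is a Levi subgroup of $GL_N$. If it transfers to $U_v$, its factors acquire the invariants $a_vN^\pm/N$. The transfer of $f_v$ is then the Jacquet--Langlands transfer of its constant term, multiplied by $(-1)^{a_vN^-/N}$. Otherwise the transfer is zero. The distribution $f_v(\psi,1)$ is the transfer of the character of a product of Speh representations, one for each pair $(\sigma,d_i)$. The conditions for it to be non-zero are in \cite[\S3]{Bad}.
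\eop

\subsection{Kottwitz's formula}

For $s\in S_\psi$, let $s_{\tau,a}$ be the value of $s$ on the block that occupies position $a$ at $\tau$.

\begin{prop}\label{kottwitz}
The limit over all levels of $H^k(X,\xi)$ is a direct sum of subspaces $H^k[\psi]$, stable under the Galois and Hecke actions and indexed by the parameters of weight $\xi$. For $g$ in an open subgroup of the Galois group,
\begin{equation}\label{main}
\tr\bigl(f\times g\mid H^k[\psi]\bigr)=\pm\frac{(-1)^k}{|S_\psi|}\sum_{s\in S_\psi}\varepsilon_\psi(s)\kappa_\psi(s)f(\psi,s)\tr\bigl(s\times g\mid V^k_\psi\bigr),
\end{equation}
where
$$\kappa_\psi(s)=\det(s)^{e}\prod_\tau\prod_{a=1}^Ns_{\tau,a}^{\,a},\qquad\det(s)=\prod_is(i)^{N_i}.$$
The sign and the integer $e$ do not depend on $f$, $g$ or $k$. The terms for $s$ and $-s$ are equal.
\end{prop}
\pf Let $p$ be a large prime, totally split in $E$, and let $\Phi$ be a geometric Frobenius element at $p$. By \cite[Theorem 1]{KSZ}, for large $j$ the alternating trace of $f\times\Phi^j$ is
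$$\sum_H\iota(U,H)\,ST^H_{\rm ell}\bigl(f^{H,p}f^H_pf^H_\infty\bigr).$$
The sum is over the elliptic endoscopic data, $f^{H,p}$ is the transfer of $f^p$, and $f_p^H$, $f^H_\infty$ are the functions of \cite[\S7]{K}. The function $f_\infty^H$ is a linear combination of products of stable cuspidal functions, one for each real place of $F$. There are at least two such places. So the simple trace formula identifies $ST^H_{\rm ell}$ with the stable discrete part of the trace formula of $H$ (\cite[\S7]{A2}, \cite[\S4]{Lab}).

Apply the stable multiplicity formula \cite[Theorem 5.1.2]{Mok}. Only parameters with the infinitesimal character of $\xi^\vee$ contribute, and this character is regular. So the terms are indexed by the pairs $(\psi,s)$, with $\psi$ of weight $\xi$ and $s\in S_\psi/\{\pm1\}$. The coefficient of such a term is $|S_\psi/\{\pm1\}|^{-1}\varepsilon_\psi(ss_\psi)$, where $s_\psi$ is the image of $-1\in SL_2$ \cite[Lemma 5.6.1]{Mok}. The finite places other than $p$ contribute $f(\psi,s)$. By its construction, $f_p^H$ contributes $\tr(s\times\Phi^j\mid V_\psi)$.

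It remains to treat the real places. The stable character of $\psi_H$ is that of Adams and Johnson \cite{AMR}. On cuspidal functions it equals the stable character of a discrete series parameter $\varphi_H$, multiplied by $\prod_x(-1)^{\lfloor d_x^2/4\rfloor}$. This sign does not depend on $s$. By \cite[\S7]{K}, the character of $\varphi_H$ takes on $f_\infty^H$ the value $\pm\langle\mu_\pi,s\rangle\Delta(\varphi_H,\pi)$. Here $\pi$ is any discrete series representation of weight $\xi$, and $\Delta$ is the spectral transfer factor. At each $\tau$, $\pi$ is given by a set $Q$ of $q_\tau$ positions, and
$$\langle\mu_\pi,s\rangle=\prod_{a\in Q}s_{\tau,a},\qquad\Delta(\varphi_H,\pi)=\pm\prod_{a\in Q}s_{\tau,a}\prod_{a\in Q_0}s_{\tau,a}.$$
The set $Q_0$ describes the generic discrete series \cite{She}. It consists of the even positions or of the odd positions. The signs are again independent of $s$, so the real places contribute $\pm\kappa_\psi(s)$.

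By Chebotarev's theorem we may replace $\Phi^j$ by any $g$ that fixes the Galois closure of $E$. The Hecke operators separate the parameters, by the theorem of Jacquet and Shalika. Weights separate the degrees, since $H^k(X,\xi)$ is pure of weight $k$ \cite[Proposition 5.6.2]{Pink}.
\eop

For $k\le D$, the hard Lefschetz theorem shows that (\ref{main}) also holds for $H^k_{\prim}[\psi]$, with $V_\psi^k$ replaced by $V_\psi^k-V_\psi^{k-2}(-1)$. The next two lemmas therefore apply to primitive parts as well.

\subsection{Which pieces occur}

Fix a block $\Pi_i[d_i]$ with $\Pi_i$ hyperbolic, and suppose that $\psi$ is compatible with $a_v$ at every split place. For $j\ne i$, consider the pairs $(x,y)$ of intervals at the same real place, with $x$ from block $i$, $y$ from block $j$, and $y$ before $x$. Let $e_j=1$ if the total number of these pairs is even, and $e_j=-1$ if it is odd. Put
$$\beta=(-1)^{\sum_xb_x},\qquad\gamma=\prod_{d_j>d_i,\ d_j\not\equiv d_i\ (2)}e_j,\qquad\delta=\prod_{v\text{ split}}(-1)^{a_vN_i/N}.$$
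In $\beta$, the sum is over the intervals of block $i$ at all real places.

\begin{lem}\label{sign}
Only the eigenspace of $s_i$ in $V^k_\psi$ with eigenvalue $\beta\gamma\delta$ contributes to {\rm(\ref{main})}.
\end{lem}
\pf By Lemma \ref{local}, $f(\psi,ss_i)=\delta f(\psi,s)$. So it suffices to show that
\begin{equation}\label{bg}
\varepsilon_\psi(s_i)\kappa_\psi(s_i)=\beta\gamma .
\end{equation}
Compute the root numbers in (\ref{eps}) with an additive character of $\A_E/E$ that is trivial on $\A_F$. The two factors above a split place have product $1$. At a non-split place the parameter has the form $\sigma\oplus\sigma^{c\vee}$, so the factor is $1$ \cite[Proposition 5.1]{GGP}. At $\tau$, a pair of exponents $w,w'$ contributes the sign of $w-w'$, up to a constant sign. The constant disappears, because the number of pairs is even. Hence $\varepsilon(\frac12,\Pi_i\times\Pi_j^\vee)=e_j$.

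Since $n_i$ is even, $\kappa_\psi(s_i)=\beta^{d_i}$. If $d_i$ is odd, (\ref{eps}) gives $\varepsilon_\psi(s_i)=\gamma$, and (\ref{bg}) follows. Suppose that $d_i$ is even. Then $\varepsilon_\psi(s_i)$ is the product of the $e_j$ with $d_j$ odd and $d_j<d_i$. Now $b_x-1$ is the total length of the intervals before $x$. So $\beta$ is the product of all the $e_j$ with $d_j$ odd, and (\ref{bg}) follows again.
\eop

\begin{lem}\label{occur}
Let $\psi$ be a parameter of rank $N$. Prescribe signatures, definite at some real place and with $D>0$. Prescribe invariants $a_v$ at the split places, compatible with $\psi$. Suppose that there is a non-split place $v_0$ such that
\begin{itemize}
\item $\psi_{v_0}$ is trivial on one of its two factors $SL_2$;
\item the kernel of $S_\psi\to A_{v_0}$ lies in $\{1,s_1\}$ and does not contain $-1$.
\end{itemize}
Then there is a unitary Shimura variety with these signatures and invariants for which the following holds.
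\begin{enumerate}
\item If the kernel is trivial, every constituent of $V^k_\psi$ occurs in $H^k[\psi]$.
\item If $\Pi_1$ is hyperbolic, the same is true for the eigenspace of $s_1$ in $V_\psi^k$ with eigenvalue $\beta\gamma\delta$.
\end{enumerate}
\end{lem}
\pf Put $a_v=0$ at the non-split places other than $v_0$, and choose $a_{v_0}$ so that (\ref{prod}) holds. By Lemma \ref{local} there is an $f$ with $f(\psi,1)\neq0$, and with $f(\psi,s)=0$ unless $s$ or $-s$ lies in the kernel. In the first case, the right side of (\ref{main}) is a non-zero multiple of the character of $V_\psi^k$. In the second, by the proof of Lemma \ref{sign}, it is a non-zero multiple of the character of the eigenspace.
\eop

When we apply this lemma, the $a_v$ at split places are zero unless we say otherwise.

\section{Case of local coefficients}

\subsection{Exterior powers in the middle degree}

Let $\Pi$ be regular of rank $m$. Let $\rho$ be the Galois representation of an algebraic twist of $\Pi$. For a family $\mathbf j=(j_\tau)$ with $0\le j_\tau\le m$, put
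$$\Lambda^{\mathbf j}=\bigotimes_\tau{\textstyle\bigwedge^{j_\tau}}\rho^\tau,\qquad\alpha(\mathbf j)=\sum_\tau j_\tau(m-j_\tau),\qquad\alpha'(\mathbf j)=\sum_\tau\min(j_\tau,m-j_\tau).$$
Note that $\alpha'(\mathbf j)\le\alpha(\mathbf j)$. Call the pair $(\Pi,\mathbf j)$ {\it obstructed} if all four of the following conditions hold.
\begin{itemize}
\item[(a)] $\Pi$ is hyperbolic. In particular $m$ is even.
\item[(b)] At each $\tau$, the exponents $w_1>\dots>w_m$ satisfy $w_a=w_{a+1}+1$ for all odd $a$.
\item[(c)] At each split place, $\Pi$ is compatible only with even invariants.
\item[(d)] The integer $\sum_\tau(j_\tau+m/2)$ is odd.
\end{itemize}
In (c) we regard a suitable twist of $\Pi$ as a parameter of rank $m$.

\begin{lem}\label{realize}
Suppose that $(\Pi,\mathbf j)$ is not obstructed. There are a variety $Y$, which is a unitary Shimura variety or a point, and a coefficient system $\xi'$ such that
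$$\dim Y\le\alpha(\mathbf j)+\alpha'(\mathbf j)$$
and each constituent of $\Lambda^{\mathbf j}$ has a twist that occurs in $H^{\dim Y}_{\prim}(Y,\xi')$.
\end{lem}
\pf If $\alpha(\mathbf j)=0$, then $\Lambda^{\mathbf j}$ is a character and a point will do. Suppose that $\alpha(\mathbf j)>0$.

We first arrange that some $j_\tau$ is zero, so that the groups below are anisotropic. Base change to a cyclic cubic extension of $F$ over which $\Pi$ stays cuspidal. Keep the value $j_\tau$ at one real place above $\tau$, and put $0$ at the other two. If (a) or (c) fails at some finite place, choose the extension split there. Then $\Lambda^{\mathbf j}$ is unchanged and the pair is still not obstructed.

If (a) fails, apply Lemma \ref{occur}(1) to the parameter $\Pi$, with $q_\tau=j_\tau$. The dimension is $\alpha(\mathbf j)$. From now on suppose that (a) holds.

If (c) or (d) fails, keep this parameter and these signatures. We can satisfy (\ref{prod}) with all $a_v=0$ if (d) fails. Otherwise we can satisfy it with one compatible odd invariant at a split place. Then $f(\psi,1)\neq0$ for some $f$. Since $S_\psi=\{\pm1\}$, formula (\ref{main}) shows that every constituent of $V_\psi$ occurs. The dimension is again $\alpha(\mathbf j)$.

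Suppose finally that (b) fails, so that $w_a-w_{a+1}\geq2$ at some $\tau_1$, with $a$ odd. Twist $\Pi$ so that its exponents are integers. Consider parameters $\psi=\Pi\boxplus\chi$ of rank $m+1$. At every $\tau\neq\tau_1$ put the character $\chi$ in the last position. At $\tau_1$ we may put it either last or just after $w_a$. The second choice moves $m-a$ positions of $\Pi$ by one, so the two choices give opposite values of $\beta$. Take the one with $\beta=(-1)^{\sum j_\tau}$. Here $\gamma=\delta=1$.

Put $q_\tau=j_\tau$ if $j_\tau\le m/2$, and $q_\tau=j_\tau+1$ otherwise. The dimension is $\alpha(\mathbf j)+\alpha'(\mathbf j)$. A twist of $\Lambda^{\mathbf j}$ is a summand of $V_\psi$, and $s_1$ acts on it by $(-1)^{\sum j_\tau}$. So Lemma \ref{occur}(2) applies.

In every case all $d_i=1$. The parameter then contributes only to the middle degree, so its contribution is primitive.
\eop

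\subsection{Young diagrams and the proof of Theorem \ref{A}}

Two things must be checked. Obstructed pairs must never arise from $X$, and the dimensions given by Lemma \ref{realize} must add up to at most $k$.

\medskip

\noindent{\it Proof of Theorem \ref{A}.} Apply (\ref{main}) to the characteristic function of a level subgroup. We find a parameter $\psi$, compatible with all the $a_v$, such that $R$ is a constituent of $V_\psi^k$. By Lemma \ref{sign}, we may take $R$ in the subspace where $s_i=\beta\gamma\delta$ for each hyperbolic $\Pi_i$. Since $k<D$, some block has $d_i\geq2$.

The skew Cauchy formula decomposes $V_\psi$, up to a Tate twist, into summands
\begin{equation}\label{cauchy}
\bigotimes_{i,\tau}\mathbb S_{\lambda^{i,\tau}}(\rho_i^\tau)\otimes\mathbb S_{(\lambda^{i,\tau})^*}([d_i]),\qquad\lambda^{i,\tau}\subset n_i\times d_i,\quad\sum_i|\lambda^{i,\tau}|=q_\tau .
\end{equation}
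Here $\mathbb S_\lambda$ is the Schur functor and $\lambda^*$ is the conjugate partition. The element $s_i$ acts on (\ref{cauchy}) by $(-1)^{\sum_\tau|\lambda^{i,\tau}|}$. Fix a summand that satisfies the sign conditions and contains $R$ in weight $k$.

For $1\le c\le d_i$, let $j^{i,c}_\tau$ be the length of the $c$-th column of $\lambda^{i,\tau}$. A Schur functor embeds in the tensor product of the exterior powers given by its columns. So a twist of $R$ is a constituent of
\begin{equation}\label{columns}
\bigotimes_{i,c}\Lambda^{\mathbf j^{i,c}}(\Pi_i).
\end{equation}

{\it No pair $(\Pi_i,\mathbf j^{i,c})$ is obstructed.} Suppose that $\Pi_i$ satisfies (a), (b) and (c). Its exponents differ by at least $d_i$, so $d_i=1$. At each real place its positions come in adjacent pairs. Hence all $e_j=1$, so $\gamma=1$, and $\beta=(-1)^{[F:\Q]n_i/2}$. By Lemma \ref{local}(4), $\Pi_i$ is compatible with the integer $a_vn_i/N$ at each split place. By (c) this integer is even, so $\delta=1$. The sign condition now says that $\sum_\tau(j_\tau^{i,1}+n_i/2)$ is even. Thus (d) fails.

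{\it The dimensions add up to at most $k$.} Label the $n_i$ parts of $\lambda^{i,\tau}$ as $\lambda_x$, where $x$ runs over the intervals of block $i$ at $\tau$. Then $q_\tau=\sum_x\lambda_x$ and $p_\tau=\sum_y(d_y-\lambda_y)$. The second factors in (\ref{cauchy}) embed in $\bigotimes_x\bigwedge^{\lambda_x}[d_x]$, whose lowest weight is $-\sum_x\lambda_x(d_x-\lambda_x)$. Therefore
\begin{equation}\label{degree}
k\geq D-\sum_x\lambda_x(d_x-\lambda_x)=\sum_{\{x,y\}}T(x,y),
\end{equation}
where the last sum is over the pairs of distinct intervals at the same real place, and
$$T(x,y)=\lambda_x(d_y-\lambda_y)+\lambda_y(d_x-\lambda_x)\geq0 .$$

Let $x,y$ belong to block $i$, with $\lambda_x\geq\lambda_y$. Then
$$T(x,y)=d_i(\lambda_x-\lambda_y)+2\lambda_y(d_i-\lambda_x)\geq d_i(\lambda_x-\lambda_y).$$
A column of length $j$ separates $j(n_i-j)$ pairs of rows. So the pairs inside block $i$ contribute at least $d_i\sum_c\alpha(\mathbf j^{i,c})$ to (\ref{degree}). If $d_i\geq2$, this is at least $\sum_c(\alpha+\alpha')(\mathbf j^{i,c})$.

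If $d_i=1$, the pairs inside the block account for $\alpha(\mathbf j^{i,1})$, and we must find $\alpha'(\mathbf j^{i,1})$ elsewhere. At each $\tau$ fix an interval $y$ of length at least $2$. Write $j=j_\tau^{i,1}$. Summing over the intervals $x$ of block $i$ at $\tau$, we get
$$\sum_xT(x,y)=j(d_y-\lambda_y)+(n_i-j)\lambda_y\geq\min(j,n_i-j).$$
No pair has been used twice. Hence
$$\sum_{i,c}\bigl(\alpha(\mathbf j^{i,c})+\alpha'(\mathbf j^{i,c})\bigr)\le k .$$

Apply Lemma \ref{realize} to each factor of (\ref{columns}), and let $Y$ be the product of the varieties obtained. A tensor product of primitive classes of middle degree is primitive. So a twist of $R$ occurs in the primitive middle cohomology of $Y$, and $\dim Y\le k$. To reach dimension $k$, multiply $Y$ by Shimura curves whose $H^1$ has a constituent of dimension one. Lemma \ref{occur}(1), applied to a parameter $\chi_1\boxplus\chi_2$, provides such curves.
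\eop

\section{Case of constant coefficients}

In this part $\xi$ is trivial. The numbers (\ref{inf}) are then $\frac{N-1}2,\dots,\frac{1-N}2$, and the Hodge--Tate weights of $W_\tau$ are $N$ consecutive integers. Replacing $(\tau,q_\tau)$ by $(\bar\tau,p_\tau)$ changes $\mu$ by a central cocharacter, and does not change $X$ over $\overline\Q$. So we assume that $q_\tau\le p_\tau$.

\subsection{Ball quotients}

Let $\tau_0$ be the non-compact place of a ball quotient. Then $V_\psi=W_{\tau_0}$, and for $k\le N-1$,
\begin{equation}\label{ball}
V_\psi^k-V_\psi^{k-2}(-1)=\bigoplus_{d_i=N-k}\rho_i^{\tau_0}.
\end{equation}
The element $s_i$ acts on the $i$-th summand by $-1$. So if $\Pi_i$ is hyperbolic, this summand contributes only when $\beta\gamma\delta=-1$.

\medskip

\noindent{\it Proof of Theorem \ref{B}(1).} Here $N=n+1$. The given constituent comes from a block $\Pi[d]$ of a parameter $\psi$, with $d=N-k\geq2$. Let $m$ be the rank of $\Pi$. If $\Pi$ is hyperbolic, then $\beta\gamma\delta=-1$.

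Put $N'=k+1$. We look for a parameter $\psi'=\Pi\boxplus\cdots$ of rank $N'$ and trivial weight to which Lemma \ref{occur} applies, with signature $(k,1)$ at $\tau_0$ and definite elsewhere. Since $N'-1=N-d$, the Galois representation attached to $\Pi$ is the same in $\psi$ and $\psi'$. The exponent that gave the interval $x$ in $\psi$ occupies position $b_x$ in $\psi'$. So $\beta$ is the same for both. It remains to fill the other $N'-m$ positions. This number is positive if $m\geq2$, because $N\geq md$.

Whenever we add characters, we choose them pairwise distinct at the place $v_0$, and absent from the parameter of $\Pi_{v_0}$. This ensures the condition on the kernel in Lemma \ref{occur}.

If $\Pi$ is not hyperbolic at some non-split place $v_0$, fill the positions with characters and apply Lemma \ref{occur}(1). Suppose now that $\Pi$ is hyperbolic, and let $v_0$ be an inert place where it is unramified. By Lemma \ref{occur}(2), it suffices to obtain $\beta\gamma'\delta'=-1$, where $\gamma',\delta'$ refer to $\psi'$. There are three cases.

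{\it The case $\beta=-1$.} Fill the positions with characters. Then $\gamma'=\delta'=1$.

{\it The case $\beta=1$, $\gamma=-1$.} Some block $j$ of $\psi$ has $d_j>d$ and $e_j=-1$. Distribute its intervals into $n_j$ families, each with one interval at every real place. For one family $(y_\tau)$, the total number of intervals of $\Pi[d]$ that come after the $y_\tau$ is odd. The positions $b_{y_\tau}$ and $b_{y_\tau}+1$ are at most $N'$, because $d_j>d$. They are not of the form $b_x$, because they lie in $y_\tau$. Place a block $\chi[2]$ there, and fill the rest with characters. Then $\gamma'=-1$ and $\delta'=1$. The parameter $\psi'_{v_0}$ is trivial on the Deligne $SL_2$.

{\it The case $\beta=\gamma=1$, $\delta=-1$.} At some split place $v$ the integer $a_vmd/N$ is odd. So the denominator $r$ of $a_v/N$ has the same $2$-adic valuation as $md$. Recall that $m$ is even and that $r$ divides $N$.

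Suppose that $4\nmid N$. Then $N$ is even, $d$ is odd, and $m\equiv2\pmod4$. By Lemma \ref{local}(4), every irreducible summand of the parameter of $\Pi_v$ has even dimension. The integer $N'=N-d+1$ is even. Fill the positions with one regular $\Pi''$, of even rank $N'-m$, which is Steinberg up to twist at $v$ and $v_0$. The parameter $\Pi\boxplus\Pi''$ is compatible with the invariant $N'/2$ at $v$. With this invariant, $\delta'=(-1)^{m/2}=-1$ and $\gamma'=1$.

Suppose that $N=4$. Then $m=d=2$ and $r=4$, so the parameter of $\Pi_v$ is irreducible. We change the field $E$. The central character of $\Pi$ has finite order and is trivial on $\A_F^\times$. Write it as $\eta/\eta^c$, with $\eta$ of finite order. Then $\Pi\otimes\eta^{-1}$ is invariant under $c$, so it is the base change of a cuspidal representation $\pi$ of $GL_2(\A_F)$. This $\pi$ has weight $3$, is square-integrable at $v$, and has a totally odd central character $\omega_\pi$ of finite order.

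Choose a totally imaginary quadratic extension $E'/F$, non-split at $v$, such that $\pi_{E'}$ is cuspidal. Choose a Hecke character $\eta'$ of $E'$, of finite order, that extends $\omega_\pi^{-1}\omega_{E'/F}$. Then $\Pi'=\pi_{E'}\otimes\eta'$ is regular. It has the same exponents as $\Pi$, and the same Galois representation on an open subgroup. Its parameter at $v$ is either irreducible or the sum of two distinct conjugate self-dual characters. So $\Pi'$ is not hyperbolic at $v$, and that case has been treated.
\eop

\subsection{Representations with large image}

Take $F=\Q(\sqrt3)$ and $E=\Q(\zeta_{12})$, embedded in $\mathbb C$ by $\tau_0$. The extension $E/F$ is unramified at all finite places. The primes $13$, $37$ and $61$ split completely in $E$. For a number field $L\subset\mathbb C$, write $\Gamma_L=\mathrm{Gal}(\overline\Q/L)$.

For $m\geq4$, choose a regular $\Pi$ of rank $m$ with exponents $m-1,m-3,\dots,1-m$ at both real places. Impose the following conditions, up to character twists.
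\begin{itemize}
\item $\Pi$ is unramified at every non-split place.
\item Above each of $13$ and $37$, it is Steinberg at one place of $F$ and unramified at the other.
\item At a place $u$ above $61$, it is supercuspidal and is not a twist of its dual.
\end{itemize}
Then $\psi=\Pi[2]$ is a parameter of rank $2m$ and trivial weight. Let $\rho$ be the representation of $\Gamma_E$ attached to its block. The Hodge--Tate weights of $\rho$ are spaced by $2$. If $m$ is even, $\Pi$ is hyperbolic, because an unramified parameter factors through the minimal Levi subgroup.

\begin{lem}\label{large}
\begin{enumerate}
\item For every $\ell$, the Zariski closure of the image of $\rho$ contains $SL_m$.
\item Suppose that $m$ is even. Let $\Pi'$ be regular of rank $m'<2m$ for a CM extension $E'/F'$ in $\mathbb C$, and let $\rho'$ be the Galois representation of an algebraic twist of $\Pi'$. If a twist of $\rho$ is a constituent of $\rho'$, then $m'=m$ and $\Pi'$ is hyperbolic.
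\end{enumerate}
\end{lem}
\pf A Steinberg place prime to $\ell$ gives a regular unipotent element in the image. By the classification of the reductive groups that contain such an element \cite[Theorem 11.6]{Katz}, either the Zariski closure contains $SL_m$, or it preserves a bilinear form up to a scalar. In the second case $\Pi$ would be a twist of its dual, contrary to the condition at $u$. This proves (1).

For (2), suppose that $\rho\otimes\eta\subset\rho'$ on an open subgroup. The character $\eta$ is de Rham, so it comes from an algebraic Hecke character. The Frobenius polynomials of $\rho\otimes\eta$ divide those of $\rho'$, and this fact does not depend on $\ell$. By \cite[Theorem 1.7]{PT}, there is a prime at which the realization of $\rho'$ is irreducible. At that prime, consider the connected monodromy group of $(\rho\otimes\eta)\oplus\rho'$. Every weight of $\rho\otimes\eta$ is a weight of $\rho'$. So the simple factor $\mathfrak{sl}_m$ that acts on $\rho$ has a weight of its standard representation on some constituent of $\rho'$. Since $m'<2m$, that constituent has dimension $m$. The constituents of an irreducible representation all have the same dimension. Hence $m$ divides $m'$, and $m'=m$.

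Thus $\rho'$ and $\rho$ agree projectively on an open subgroup. By conjugate self-duality and (1), the projectivization of $\rho$ extends uniquely to a homomorphism $\theta:\Gamma_F\to\mathrm{Aut}(\mathfrak{sl}_m)$. The preimage of the inner automorphisms is $\Gamma_E$. Define $\theta'$ on $\Gamma_{F'}$ in the same way. For $g\in\Gamma_{F'}$ and $z$ in a small open subgroup,
\begin{equation}\label{conj}
\theta(gzg^{-1})=\theta'(g)\theta(z)\theta'(g)^{-1}.
\end{equation}
Let $p\in\{13,37\}$ be different from $\ell$. By (\ref{conj}), $g$ preserves the set of places of $\overline\Q$ above $p$ where inertia has infinite image under $\theta$. These are the places above just one of the two places of $F$. Hence $g\in\Gamma_F$. Then (\ref{conj}) and (1) give $\theta(g)=\theta'(g)$.

So $F'\supset F$, $E'=EF'$, and $\rho'$ is a twist of $\rho|_{\Gamma_{E'}}$ by an algebraic Hecke character. The corresponding unitary character is conjugate self-dual, because $\rho|_{\Gamma_{E'}}$ has no self-twists. This relation holds at every $\ell$, so it holds for the local parameters at all finite places. A non-split place of $F'$ lies above a non-split place of $F$. The form $\sigma\oplus\sigma^{c\vee}$ is preserved by restriction and by conjugate self-dual twists. So $\Pi'$ is hyperbolic.
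\eop

\subsection{The counterexamples}

Let $Y$ be a product of unitary Shimura varieties. By Proposition \ref{kottwitz} and the K\"unneth formula, each constituent of $H^*(Y)$ is, up to a Tate twist, a constituent of some
$$\mathcal V=\bigotimes_\nu{\textstyle\bigwedge^{q_\nu}}W_\nu .$$
Here $\nu$ runs over the non-compact real places of all the factors. Let $\mathcal G$ be the connected monodromy group of the sum of $\rho$, the $W_\nu$, and whatever twisting character is under discussion. It is reductive, and one simple factor $\mathfrak{sl}_m$ of its Lie algebra acts on $\rho$. After extending scalars, let $h$ be a Hodge--Tate cocharacter of $\mathcal G$.

Call {\it spread} the difference between the largest and smallest weights of $h$. The spread of $\mathcal V$ is $\sum p_\nu q_\nu=\dim Y$, and its two extreme weight spaces are lines. The component of $h$ in $\mathfrak{sl}_m$ is $\mathrm{diag}(m-1,m-3,\dots,1-m)$. So a representation of $\mathcal G$ on which $\mathfrak{sl}_m$ acts non-trivially has spread at least $2m-2$.

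\medskip

\noindent{\it Proof of Theorem \ref{B}(2).} Write $n+1=2m$, so that $m$ is even and $m\geq4$. Take signatures $(n,1)$ and $(n+1,0)$. Put $a_u=1$ and $a_v=0$ for $v\neq u$. Then (\ref{prod}) holds, and $U$ comes from a division algebra of degree $2m$. By Lemma \ref{local}(4), $\psi=\Pi[2]$ is compatible with $a_u$. Since $S_\psi=\{\pm1\}$, formulas (\ref{main}) and (\ref{ball}) show that $R=\rho$ occurs in $H^{n-1}_{\prim}(X)$ at some level.

Suppose that a twist of $\rho$ occurs in $H^*(Y)$, with $\dim Y\le2m-2$. Then $\mathfrak{sl}_m$ acts non-trivially on some $W_\nu$, and
$$2m-2\le p_\nu+q_\nu-1\le p_\nu q_\nu\le\dim Y\le2m-2 .$$
So $Y$ is a single ball quotient, in $N'=2m-1$ variables. The twist of $\rho$ comes from a block $\Pi'[d']$ that contributes to (\ref{main}). By Lemma \ref{large}, $\Pi'$ is hyperbolic of rank $m$. Hence $d'=1$, and Lemma \ref{sign} requires $\beta\gamma\delta=-1$.

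We compute these signs. By the Hodge--Tate weights, the exponents of $\Pi'$ are spaced by $2$ at every real place. So its positions are $1,3,\dots,2m-1$. Their sum $m^2$ is even, so $\beta=1$. The remaining positions are isolated, so all other blocks have $d_j=1$, and $\gamma=1$. At a split place, the integer $a_vm/(2m-1)$ is a multiple of $m$, so $\delta=1$. This is a contradiction.
\eop

\noindent{\it Proof of Theorem \ref{C}.} Take $m=5$, $\psi=\Pi[2]$, and signatures $(7,3)$ and $(10,0)$. The rank of $\Pi$ is odd, so Lemma \ref{occur}(1) applies at any non-split place $v_0$. The invariants at split places are zero, so the group comes from a Hermitian form over $E$. We have
$${\textstyle\bigwedge^3}(\rho\otimes[2])=\bigl({\textstyle\bigwedge^3}\rho\otimes[4]\bigr)\oplus\bigl(\mathbb S_{(2,1)}(\rho)\otimes[2]\bigr).$$
So a Tate twist $R$ of $\mathbb S_{(2,1)}(\rho)$ occurs in $H^{20}_{\prim}(X)$. It is irreducible, with highest weight $\omega_1+\omega_2$ for $\mathfrak{sl}_5$. Its spread is $20$.

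Suppose that a twist of $R$ is a summand of $\mathcal V$, with $\dim Y\le20$. Then $\dim Y=20$, and this summand contains both extreme lines of $\mathcal V$. Decompose each $W_\nu$ into irreducible representations $M$ of $\mathcal G$. Then $\mathcal V$ is a sum of subrepresentations $\bigotimes_M\bigwedge^{l_M}M$, and both extreme lines lie in the same one. For that one, each $M\subset W_\nu$ carries $l_M$ of the $q_\nu$ largest weights of $W_\nu$, and also $l_M$ of the $q_\nu$ smallest. Since $q_\nu\le p_\nu$, we get $2l_M\le\dim M$.

Choose a Borel subgroup for which $h$ is dominant. Let $M^+\subset M$ be the sum of the $l_M$ highest weight spaces of $h$. The line $\det M^+$ is a highest weight line. Let $\lambda_M$ be its weight for the derived group. If $l_M>0$ then $\lambda_M\neq0$, since otherwise $M^+$ would be a proper subrepresentation. Moreover
$$\sum_M\lambda_M=\omega_1+\omega_2 .$$
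So if $l_M>0$, then $\lambda_M$ is $\omega_1$, $\omega_2$ or $\omega_1+\omega_2$.

Fix such an $M$. Write $M=M_1\otimes M_2$, where $M_1$ is an irreducible representation of $\mathfrak{sl}_5$ and $M_2$ is one of the remaining factors. These factors stabilize $\det M^+$, so $M^+=M_1^+\otimes M_2$ for a subspace $M_1^+$. Then $\lambda_M$ is divisible by $\dim M_2$, and so $\dim M_2=1$. The weights of $h$ on $M_1$ are distinct, so $M_1$ is irreducible under the principal $\mathfrak{sl}_2$. Hence $M_1$ is the standard representation or its dual. It follows that $l_M\le2$. The dual would give $\lambda_M=\omega_{5-l_M}$, which is excluded. So $M_1$ is standard and $\lambda_M=\omega_{l_M}$.

There are therefore exactly two $M$ with $l_M>0$, one with $l_M=2$ and one with $l_M=1$. Let $W_\nu$ contain the first. Its two highest weights differ by $2$, so $q_\nu\geq3$. Hence $q_\nu=3$, and $W_\nu$ contains the second as well. Number the weights of $W_\nu$ from the top. The two summands occupy the places $1,3,5,7,9$ and $2,4,6,8,10$. The three smallest weights of $W_\nu$ would then be in the places $7$, $9$ and $10$. These are not consecutive, which is a contradiction.
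\eop

\end{document}
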